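\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\id}{\mathrm{id}}
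\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Mod}{\mathrm{Mod}\text{-}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\sPic}{\mathbf{BrPic}}
\newcommand{\sEq}{\mathbf{EqBr}}
\newcommand{\tH}{\widetilde{H}}

\begin{document}

\title{Tensor categories graded by group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the classification of graded extensions due to Etingof, Nikshych and Ostrik from finite groups to arbitrary group schemes $G$, and from fusion categories to finite tensor categories $\C$ over any commutative ring. Extensions correspond to pointed maps from $BG$ to the classifying stack of invertible $\C$-bimodule categories. To compute this stack we prove that, in families, invertible bimodule categories form a $\Gm$-banded $2$-gerbe over the braided autoequivalences of the Drinfeld center.

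Over an algebraically closed field, and for $G$ affine of finite type, we identify the extensions with concrete categories of modules over algebras that are finite over a central copy of $\O(G)$. No flatness has to be assumed. For complex algebraic groups the obstructions lie in the singular cohomology of $BG$, and they can be nonzero even when they vanish for the underlying abstract group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A standard way to enlarge a tensor category is to add graded components to it. For a fusion category $\C$ and a finite group $G$, Etingof, Nikshych and Ostrik \cite{ENO} classified the $G$-graded categories with trivial component $\C$. Their Theorem 1.1 identifies invertible bimodule categories with braided equivalences of Drinfeld centers, and their Theorem 1.3 describes the extensions by cohomological data.

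Many gradings in representation theory, however, are by group schemes. If a Hopf algebra is finite over a central Hopf subalgebra $\O(G)$, then its modules are graded by $G$. This happens for quantum groups at roots of unity and for enveloping algebras in characteristic $p$. In characteristic $p$ even a finite tensor category can be graded by an infinitesimal group scheme, which has only one point. The aim of this paper is to prove both theorems in a form that covers all such gradings.

A category graded by $G$ is a family of bimodule categories over $G$, so we have to work over a base ring $R$. A \emph{finite tensor category over $R$} is a flat family of finite tensor categories in the sense of \cite{EO}; see Definition \ref{deften}. Two such categories $\C,\D$ give two sheaves on the fppf site of $R$:
\begin{itemize}
\item the sheaf of $2$-groupoids $\sPic(\C,\D)$ of locally finite invertible $(\C,\D)$-bimodule categories;
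\item the sheaf of groupoids $\sEq(\Z(\D),\Z(\C))$ of braided equivalences of their centers.
\end{itemize}
The sheaf $B^2\Gm$ of $\Gm$-gerbes acts on the first of these by twisting. Our first main result is the following.

\begin{theorem}\label{center}
Let $\C$ and $\D$ be finite tensor categories over a commutative ring $R$. Every fiber of
\[
\Z:\sPic(\C,\D)\to\sEq(\Z(\D),\Z(\C))
\]
is a torsor under $B^2\Gm$. In particular, $\Z$ identifies the sheaf-theoretic $1$-truncation of its source with its target.
\end{theorem}

Taking global sections for $\C=\D$, we obtain:

\begin{corollary}\label{sequence}
There is an exact sequence
\begin{multline*}
0\to \mathrm{Pic}(R)\to\Inv(\Z(\C))\to\Aut_\ot(\Id_{\Z(\C)})\to H^2(R,\Gm)\\
\to \mathrm{BrPic}(\C)\to\mathrm{EqBr}(\Z(\C))\to H^3(R,\Gm).
\end{multline*}
\end{corollary}

Here $\Inv$, $\mathrm{BrPic}$ and $\mathrm{EqBr}$ are the groups of classes of invertible objects, of invertible bimodule categories, and of braided autoequivalences.

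Let $\pi_1$ be the sheaf of isomorphism classes of braided autoequivalences of $\Z(\C)$, and let $\pi_2$ be the sheaf of tensor automorphisms of $\Id_{\Z(\C)}$. For a group scheme $G$, write $\tH^n(BG,-)$ for the fppf cohomology of $BG$ relative to its base point. Over an algebraically closed field this is $H^n(BG,-)$ for $n\ge2$. Extensions by $G$ are defined in Definition \ref{defext}, and our second main result classifies them.

\begin{theorem}\label{class}
Let $\C$ be a finite tensor category over a commutative ring $R$, and let $G$ be any group scheme over $R$. Equivalence classes of $G$-extensions of $\C$ correspond bijectively to triples $(c,M,\alpha)$, where
\begin{enumerate}
\item[(i)] $c:G\to\pi_1$ is a homomorphism for which an obstruction $O_3(c)\in\tH^3(BG,\pi_2)$ vanishes;
\item[(ii)] $M$ is an element of a torsor over $\tH^2(BG,\pi_2)$ for which an obstruction $O_4(c,M)\in\tH^4(BG,\Gm)$ vanishes;
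\item[(iii)] $\alpha$ is an element of a torsor over the cokernel of a homomorphism $\tH^1(BG,\pi_2)\to\tH^3(BG,\Gm)$ determined by $(c,M)$.
\end{enumerate}
The pairs $(c,M)$, before the condition on $O_4$ is imposed, are the isomorphism classes of actions of $G$ on the braided category $\Z(\C)$.
\end{theorem}

The definition of an extension involves flatness over $G$ and is only local on $G$. Over an algebraically closed field, both features can be removed for affine groups of finite type.

\begin{theorem}\label{concrete}
Let $G$ be an affine group scheme of finite type over an algebraically closed field $k$. The $G$-extensions of finite tensor categories over $k$ are exactly the monoidal categories $\Mod H$, where $H$ is an algebra that contains $\O(G)$ as a central subalgebra and is a finitely generated module over it, such that:
\begin{enumerate}
\item[(a)] $\O(G)$ acts on tensor products through its coproduct, and on $\be$ through its counit;
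\item[(b)] the finite-dimensional modules form a tensor category;
\item[(c)] the tensor square of the regular module is finitely generated over $\O(G)\ot\O(G)$.
\end{enumerate}
For every such category, $H$ is projective over $\O(G)$.
\end{theorem}

For a finite group scheme $G$, the extensions are therefore the finite tensor categories with an embedding $\O(G)\hookrightarrow\End(\Id)$ satisfying (a). If $G$ is constant, this is a faithful grading in the usual sense. Over the complex numbers the obstruction theory becomes topological.

\begin{corollary}\label{complex}
Let $R=\CC$, let $G$ be a linear algebraic group, and let $BG^{\rm top}$ be the classifying space of the Lie group $G(\CC)$. Then $\pi_2$ is the finite group $\Inv(\Z(\C))$, and
\begin{align*}
\tH^n(BG,\pi_2)&=H^n(BG^{\rm top},\pi_2)\quad (n\ge2),\\
\tH^n(BG,\Gm)&=H^n(BG^{\rm top},\QZ)\quad(n\ge3).
\end{align*}
If $G$ is connected, an extension is determined by the action of $G$ on $\Z(\C)$. If $G$ is unipotent, extensions correspond bijectively to homomorphisms $G\to\pi_1$.
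\end{corollary}

In \S\ref{gm} we exhibit an action of $\Gm$ that is obstructed, although the obstruction vanishes for the abstract group $\CC^\times$ and hence for all its finite subgroups.

The closest earlier results are the following. Over an algebraically closed field, Davydov and Nikshych stated the isomorphism $\mathrm{BrPic}(\C)\cong\mathrm{EqBr}(\Z(\C))$ for finite tensor categories \cite{DN1}. Shimizu and Yadav \cite{SY}, building on work of Ostrik--Utiralova and Coulembier--Stroi\'nski--Zorman, closed a gap in that proof and established the statement for $2$-groupoids. We use their theorem at geometric points. The extension theory of finite tensor categories by finite groups is in \cite[\S8]{DN2}, where the cokernel in Theorem \ref{class}(iii) also appears. For fusion categories over a nonclosed field, the role of $H^3(k,\Gm)$ was found by Sanford and Snyder \cite{SS}, and to our knowledge a sequence like that of Corollary \ref{sequence} is due to Sanford \cite{Sa}.

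\subsection{Organization}
Section \ref{prelim} sets up finite categories and their Morita theory over a ring. Section \ref{groupoids} introduces the sheaves above, and Section \ref{proofcenter} proves Theorem \ref{center}. In Section \ref{components} we show that the components of an extension are invertible, and in Section \ref{classification} we deduce Theorem \ref{class}. Section \ref{proofconcrete} proves Theorem \ref{concrete}. Section \ref{examples} contains examples and the proof of Corollary \ref{complex}.

\begin{remark}
1. The use of classifying spaces comes from \cite{ENO}, where it is credited to Drinfeld. Tensor products of monoidal categories over a braided one are taken from \cite{KZ,BJS}. Proving local triviality through a smooth parameter space follows To\"en's treatment of Azumaya algebras \cite{To}. The gluing in \S\ref{gluing} is modeled on Gabber's proof that the Brauer group of an affine scheme is the torsion in $H^2(-,\Gm)$. For Hopf algebras, the projectivity in Theorem \ref{concrete} is known \cite{NZ,WZ}.

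2. The trivial component is always assumed to be finite. We prove that every extension has a global projective generator only in the setting of Theorem \ref{concrete}.
\end{remark}

\section{Preliminaries}\label{prelim}

\subsection{General conventions}
Categories are $R$-linear and locally presentable. Functors, including the adjoints we speak of, are $R$-linear and preserve colimits. These form a closed symmetric monoidal $2$-category with all colimits, with product $\bt$ and unit $\V=\Mod R$. Monoidal categories and module categories are algebras and modules in it. If $B$ is an algebra in a monoidal category $\A$ and $\N$ is a left $\A$-module category, then
\begin{equation}\label{modules}
{}_B\A\bt_\A\N\simeq{}_B\N\simeq\Fun_\A(\A_B,\N),
\end{equation}
see \cite[\S4.8.4]{HA}. Here ${}_B\N$ denotes left $B$-modules in $\N$, and $\A_B$ denotes right $B$-modules in $\A$.

For a commutative $R$-algebra $T$, the base change $\N_T=\N\bt\Mod T$ is the category of $T$-module objects of $\N$. A \emph{geometric point} is a map $x:R\to k$ to an algebraically closed field, and $\N_x$ is the corresponding fiber. The point is \emph{closed} if its kernel is maximal. ``Near $x$'' means over some $R[1/f]$ with $x(f)\neq0$.

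\subsection{Finite categories}
A category is \emph{finite} if it is equivalent to $\Mod A$ for an algebra $A$ that is finitely generated, projective and faithful as an $R$-module. Functors between finite categories are bimodules. \emph{Projective} will always mean finitely generated projective, and a \emph{progenerator} is a projective generator. An object $X$ is a \emph{lattice} if $\Hom(P,X)$ is a projective $R$-module for all projective $P$, that is, if $X$ itself is projective over $R$.

In an adjoint pair, the left adjoint preserves projectives and the right adjoint preserves lattices. Conversely, a functor between finite categories that preserves projectives has a right adjoint, which commutes with base change. We also use a standard fact:

\smallskip
\noindent$(\dagger)$ \emph{If a three-term complex of projective $R$-modules is exact in the middle at $x$, then near $x$ it is exact in the middle after tensoring with any module.}

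\begin{lemma}\label{fiber}
Let $K$ be a lattice in a finite category, and let $x$ be a geometric point.
\begin{enumerate}
\item[(i)] A morphism $X\to K$ that is surjective at $x$ is surjective near $x$. If $X$ is finitely presented, the same holds for bijectivity.
\item[(ii)] If $K_x$ is projective, or a progenerator, then so is $K$ near $x$.
\item[(iii)] Let $f$ be a functor between finite categories that takes projectives to lattices. If $f_x$ is an equivalence, then so is $f$ near $x$. If $f$ is exact and faithful at all closed points, then $f$ is faithful and has a left adjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Nakayama's lemma to the cokernel and then to the kernel, which is an $R$-summand of $X$.

(ii) Take a resolution $F_\bullet\to K$ by finitely generated free $A$-modules. It splits over $R$, so it commutes with base change, and $K'=\ker(F_0\to K)$ is a lattice. By $(\dagger)$, the complex $\Hom_A(F_\bullet,K')$ is exact in degree one near $x$. Hence $F_0\to K$ splits there. For the generating property, apply (i) to $\Hom_A(K,A)\ot K\to A$.

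(iii) Write $f=-\ot_AL$, where the bimodule $L$ is a lattice. In the first case, $L$ is a progenerator of the target with endomorphism algebra $A$ near $x$, by (ii) and (i). In the second case, (ii) shows that $L$ is a progenerator over $A$.
\end{proof}

\subsection{Finite tensor categories over a ring}
\begin{definition}\label{deften}
A \emph{finite tensor category over $R$} is a finite monoidal category whose projective objects have left and right duals, and whose geometric fibers are ind-completions of finite tensor categories in the sense of \cite{EO}.
\end{definition}

Over an algebraically closed field this is the usual notion, up to ind-completion. The class is closed under base change, under $\bt$, and under reversing the tensor product. The next lemma is familiar over fields; compare \cite{BJS,DS}.

\begin{lemma}\label{prerigid}
Let $\A$ be a finite monoidal category whose projectives have duals.
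\begin{enumerate}
\item[(i)] The action of a projective of $\A$ on a finite module category preserves projectives and lattices.
\item[(ii)] The object $\be$ is a lattice.
\item[(iii)] Adjoints of $\A$-module functors are module functors.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This action has both adjoints, given by the duals.

(ii) Let $P$ be a progenerator, and let $P'$ be the dual for which $\Hom(P'\ot P,X)=\Hom(P,P\ot X)$. The right side is exact and preserves colimits. It kills no nonzero $X$, since $\be$ is a quotient of a sum of copies of $P$. So $P'\ot P$ is a progenerator, and $\Hom(P'\ot P,\be)=\End(P)$.

(iii) The canonical lax or oplax module structure is invertible on objects with duals, and hence on their colimits.
\end{proof}

\begin{lemma}\label{duals}
Let $\A=\bigoplus_{g\in\Gamma}\A_g$ be a monoidal category graded by an abstract group, with finite components. Suppose that $\be$ and all tensor products of homogeneous projectives are lattices, and that at each closed point all finite-dimensional objects have duals. Then projectives have duals.
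\end{lemma}

\begin{proof}
Let $P$ and $Q$ be homogeneous projectives. The lattice $P\ot Q$ has projective closed fibers, so it is projective. Hence $P\ot-$ has a right adjoint $[P,-]$, which preserves lattices and commutes with base change. The canonical map $[P,\be]\ot P\to[P,P]$ goes from a finitely presented object to a lattice, and it is bijective at closed points. By Lemma \ref{fiber}(i) it is bijective, so $[P,\be]$ is a dual of $P$. The other side is symmetric.
\end{proof}

\subsection{Module categories}
\begin{lemma}\label{morita}
Let $\A$ be a finite tensor category over $R$, and let $\N$ be a finite left $\A$-module category with a progenerator $n$. Put $u=-\ot n:\A\to\N$.
\begin{enumerate}
\item[(i)] The functor $u$ has a left adjoint and a right adjoint $w$, and both $u$ and $w$ are conservative. Moreover, $\N\simeq\A_B$ for the algebra $B=w(n)$, which is a lattice.
\item[(ii)] $\N$ is an invertible $(\A,\End_\A(\N)^\rev)$-bimodule category, with inverse $\Fun_\A(\N,\A)$.
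\item[(iii)] The categories $\Fun_\A(\N,\A)$ and $\End_\A(\N)$ are finite and commute with base change. If $\N'$ is a finite right module category with a progenerator $n'$, then $\N'\bt_\A\N$ is finite, with progenerator $n'\bt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P$ be a progenerator of $\A$. Then $u(P)$ is projective, and it generates because $n$ is a quotient of a sum of its copies. So $w$ exists and is conservative, and Beck's theorem gives $\N\simeq\A_B$. At a geometric point, $u$ is $X\mapsto X\ot B$ with $B\ne0$, which is exact and faithful. Now apply Lemma \ref{fiber}(iii).

(ii) Let $\N_2\to\N_1$ be a conservative module functor with a left adjoint. By Beck's theorem, $\N_2={}_S\N_1$ for an algebra $S\in\End_\A(\N_1)$. Hence $\Fun_\A(\N_0,\N_2)={}_S\Fun_\A(\N_0,\N_1)$ for every $\N_0$. By \eqref{modules}, composition
\[
\Fun_\A(\N_1,\N_2)\bt_{\End_\A(\N_1)}\Fun_\A(\N_0,\N_1)\to\Fun_\A(\N_0,\N_2)
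\]
is an equivalence. Apply this to $w$ with $\N_0=\N$, and to $u$ with $\N_0=\A$.

(iii) By \eqref{modules} the three categories are ${}_B\A$, ${}_B\N$ and $\N'_B$. They have progenerators $B\ot P$, $B\ot n$ and $n'\ot B$, with endomorphism algebras
\[
\Hom(P,B\ot P),\qquad\Hom(n,B\ot n),\qquad\Hom(n',n'\ot B).
\]
These are projective over $R$, because the functors $-\ot P$, $-\ot n$ and $n'\ot-$ have left adjoints. They are nonzero at every geometric point.
\end{proof}

\subsection{The center}\label{zc}
Let $\C$ be a finite tensor category over $R$, and put $\C^e=\C\bt\C^\rev$. The Drinfeld center of $\C$ is $\Z(\C)=\End_{\C^e}(\C)$. By Lemma \ref{morita}(ii), the operation $\Z_\C=\Fun_{\C^e}(\C,-)$ is tensor product with an invertible bimodule category. So it commutes with relative tensor products over commuting actions, and it reflects equivalences.

\begin{lemma}\label{zfinite}
$\Z(\C)$ is a finite tensor category over $R$.
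\end{lemma}

\begin{proof}
By Lemma \ref{morita}(iii), it is finite and its fibers are the centers of the fibers of $\C$. These are finite tensor categories \cite{EO}. Let $P$ be a progenerator of $\C$. Under $\Z(\C)\simeq{}_B\C$, the forgetful functor is $z\mapsto z\ot P$. So $z$ is a lattice if and only if $z\ot P$ is a lattice, and then $z\ot P$ is projective by Lemma \ref{fiber}(ii). It follows that $\be$ and all products of lattices are lattices. Lemma \ref{duals} finishes the proof.
\end{proof}

\subsection{Locally finite categories}\label{locfin}
Sheaves are taken in the fppf topology. Sheaves of $n$-groupoids are regarded as objects of the corresponding $\infty$-topos \cite{HTT}.

A \emph{locally finite category} over a scheme is a stack of $\O$-linear categories that is locally of the form $T\mapsto\N_T$ with $\N$ finite. Functors between them are locally given by bimodules. Since modules satisfy descent, finite categories embed fully into locally finite ones. Constructions that commute with base change extend to the latter by gluing.

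Over an affine scheme, a locally finite category is finite as soon as it has an object $P$ that is locally a progenerator: by descent it is then $\Mod\End(P)$. This is the case if it becomes finite on a finite flat cover, since we can restrict scalars in a progenerator.

\section{Higher groupoids attached to tensor categories}\label{groupoids}

Let $\sPic(\C,\D)(T)$ be the $2$-groupoid of locally finite invertible $(\C_T,\D_T)$-bimodule categories. Lemma \ref{morita}(iii) shows that these are closed under composition and inversion. Thus $\sPic(\C)=\sPic(\C,\C)$ is a sheaf of categorical $2$-groups. Let $\sEq(\Z(\D),\Z(\C))(T)$ be the groupoid of $T$-linear braided equivalences $\Z(\D_T)\to\Z(\C_T)$.

For a bimodule category $\M$, left and right multiplication give monoidal functors
\[
\Z(\C)\xrightarrow{\ \lambda\ }\End_{\C\bt\D^\rev}(\M)\xleftarrow{\ \rho\ }\Z(\D).
\]
If $\M$ is invertible, both are equivalences. As in \cite[\S\S5.1, 5.4]{ENO}, the functor $\Z(\M)=\lambda^{-1}\rho$ is then braided, and $\M\mapsto\Z(\M)$ is compatible with composition. It also commutes with base change.

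The categories that are locally equivalent to $\V$ form a sheaf of Picard $2$-groupoids under $\bt$. Autoequivalences of $\V$ are line bundles, so this sheaf is $B^2\Gm=K(\Gm,2)$. It acts on $\sPic(\C,\D)$ by $\M\mapsto\M\bt\L$, and this action preserves $\Z(\M)$.

\section{Proof of Theorem \ref{center}}\label{proofcenter}

After a base change, it suffices to treat the fiber over an equivalence $\varphi:\Z(\D)\to\Z(\C)$ defined over $R$. Write $\Z=\Z(\D)$. A \emph{$\varphi$-bimodule} is a $(\C,\D)$-bimodule category with a monoidal isomorphism $\theta:\lambda\varphi\cong\rho$. The fiber in question consists of the invertible locally finite $\varphi$-bimodules.

\subsection{A monoidal category attached to $\varphi$}
Put $\E=\C\bt_\Z\D$, where $\Z$ acts on $\C$ through $\varphi$.

\begin{lemma}\label{E}
The category $\E$ has a monoidal structure for which $\C\bt\D^\rev\to\E$ is monoidal and left $\E$-module categories are the same as $\varphi$-bimodules. It is finite, and its projectives have duals.
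\end{lemma}

\begin{proof}
The half-braidings make the functors $\Z\bt\Z\to\Z$, $X\bt z\mapsto X\ot\varphi(z)$ and $z\bt Y\mapsto Y\ot z$ monoidal. Since $\varphi$ is braided, $\Z$ becomes an algebra in the $2$-category of monoidal categories, with right module $\C$ and left module $\D^\rev$. Geometric realizations of algebras are computed on underlying objects \cite[\S3.2.3]{HA}. So $\E$ is the colimit of the bar construction in that $2$-category.

A monoidal functor $\E\to\End(\M)$ therefore amounts to a bimodule structure on $\M$ together with a monoidal balancing isomorphism on $\C\bt\Z\bt\D^\rev$. Such an isomorphism is determined by its restriction $\theta$ to $\Z$. Its monoidality says that $\theta$ is monoidal and that each $\theta_z$ is a morphism of bimodule functors. The remaining coherence, on $\C\bt\Z\bt\Z\bt\D^\rev$, is an equality of monoidal transformations. It holds because it holds on each factor.

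By Lemmas \ref{zfinite} and \ref{morita}(iii), $\E$ is finite, and the image of a progenerator $P\bt Q$ is a progenerator. This image has duals.
\end{proof}

Call an $\E$-module category $\M$ a \emph{splitting} if the action functor $a:\E\to\End(\M)$ is an equivalence.

\begin{proposition}\label{split}
A finite $\varphi$-bimodule is invertible if and only if it is a splitting.
\end{proposition}

\begin{proof}
The functor $a$ is a functor of $\C$-bimodule categories. By \S\ref{zc},
\[
\Z_\C(\E)=\Z(\C)\bt_\Z\D=\D,\qquad\Z_\C(\End(\M))=\End_\C(\M),
\]
and $\Z_\C(a)$ is the right action of $\D$ on $\M$. Thus $a$ is an equivalence if and only if $\D^\rev\to\End_\C(\M)$ is one. By Lemma \ref{morita}(ii), this means that $\M$ is invertible.
\end{proof}

It remains to prove that splittings exist locally and are unique up to $B^2\Gm$. We need the following objects. Let $\M$ be the finite category of left $A$-modules, so that $\End(\M)$ is the category of $A$-bimodules. The projective bimodule $W_A=A\ot_RA$ is a coalgebra, Sweedler's coring, with
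\[
\Delta(a\ot b)=(a\ot1)\ot_A(1\ot b).
\]
Let $B_A$ be the dual algebra for which $B_A\ot-$ is right adjoint to $W_A\ot-$. As a ring it is $\End_R(A)$, up to passing to the opposite. Ordinary Morita theory then gives an equivalence of module categories
\begin{equation}\label{sweedler}
\End(\M)_{B_A}\simeq\M .
\end{equation}

\subsection{Uniqueness of splittings}
Let $\M$ and $\M'$ be finite splittings. By Lemma \ref{morita}(ii) with $\A=\V$, the operation $\L\mapsto\M\bt\L$ is an equivalence from categories to $\E$-module categories. So $\M'\simeq\M\bt\L$, where $\L=\Fun_\E(\M,\M')$ is invertible.

By \eqref{sweedler} and \eqref{modules}, $\L={}_{B_A}\M'$. If $m'$ is a progenerator of $\M'$, then $\L=\Mod\Lambda$ with $\Lambda=\Hom(m',B_A\ot m')$. The algebra $\Lambda$ is projective over $R$, since $B_A\ot-$ is a right adjoint.

Since $\L$ is invertible, $V\mapsto V\ot\Lambda$ is an equivalence from $\V$ to the category of $\Lambda$-bimodules. Hence $\Lambda$ is separable with center $R$. It is an Azumaya algebra, so $\L$ is locally equivalent to $\V$. Therefore the sheaf of locally finite splittings is a $B^2\Gm$-torsor wherever it is nonempty.

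\subsection{Local existence of splittings}
We use the following part of \cite[Theorem B]{SY}: \emph{for finite tensor categories over an algebraically closed field, every braided equivalence of the centers is isomorphic to $\Z(\M)$ for an invertible finite bimodule category $\M$.}

Fix a geometric point $x:R\to k$. By this theorem and Proposition \ref{split}, $\E_x$ is the category of bimodules over a nonzero finite-dimensional algebra $A$. We will construct a smooth $R$-algebra, with a $k$-point above $x$, over which $\E$ has a finite splitting. As $x$ varies, these algebras give a cover of $\Spec R$. At each step we continue to write $x$ for the chosen point.

\smallskip
\noindent{\bf Step 1.} Write $\E=\Mod\Lambda$. The projective object $W_A\in\E_x$ is the image of an idempotent in $\mathrm{Mat}_n(\Lambda_x)$ for some $n$. The scheme of idempotents in $\mathrm{Mat}_n(\Lambda)$ is affine and finitely presented. It is smooth, because idempotents lift along nilpotent ideals. Replacing $R$ by its coordinate ring, we may assume that there is a projective $W\in\E$ with $W_x=W_A$.

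\smallskip
\noindent{\bf Step 2.} The $R$-modules $F^j=\Hom(W,W^{\ot j})$, $j\geq 0$, are projective and commute with base change. Let $\Spec R'$ be the finitely presented closed subscheme of the vector bundle $F^2$ that consists of the coassociative maps $\Delta$. Sweedler's comultiplication is a point $x$ of it. Over $R'$ the $F^j$ form a complex, with differential
\[
dh=(\id\ot h)\Delta+\sum_{i=1}^j(-1)^i\Delta_ih+(-1)^{j+1}(h\ot\id)\Delta ,
\]
where $\Delta_i$ applies $\Delta$ to the $i$-th factor.

Evaluation on $1\ot1$ identifies $F^j_x$ with $A^{\ot(j+1)}$, and $d$ with the alternating sum of the insertions of $1$. This is the Amitsur complex. It is exact in positive degrees, since a linear form taking the value $1$ on $1\in A$ gives a contracting homotopy. By $(\dagger)$, we may localize $R'$ near $x$ so that $F^2\to F^3\to F^4$ is exact after tensoring with any $R'$-module.

We claim that $R'$ is now smooth over $R$. Let $I$ be a square-zero ideal in an $R$-algebra $T$, and let $R'\to T/I$ be given. Lift $\Delta$ arbitrarily to $\tilde\Delta\in F^2\ot T$. The element
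\[
(\tilde\Delta\ot\id)\tilde\Delta-(\id\ot\tilde\Delta)\tilde\Delta\in F^3\ot I
\]
is a cocycle, by the pentagon identity. Adding $h\in F^2\ot I$ to $\tilde\Delta$ changes it by $-dh$. So a coassociative lift exists, and the claim follows. Replace $R$ by $R'$.

\smallskip
\noindent{\bf Step 3.} The equations for a counit are linear. They are solvable over $k$, and hence over the residue field of $x$. Lift a solution to some $\epsilon:W\to\be$ near $x$. Then $l=(\epsilon\ot\id)\Delta$ is invertible near $x$. Coassociativity gives $\Delta l=(l\ot\id)\Delta$, so $\epsilon l^{-1}$ is a left counit. In the same way there is a right counit, and the two agree. Thus $W$ is a coalgebra near $x$.

\smallskip
\noindent{\bf Step 4.} Let $B$ be the dual algebra of $W$ for which $B\ot-$ is right adjoint to $W\ot-$. It is a lattice, because $\be$ is one by Lemma \ref{prerigid}. Put $\M=\E_B$. If $P$ is a progenerator of $\E$, then $P\ot B$ is a progenerator of $\M$. Its endomorphism algebra $\Hom(P,P\ot B)$ is projective over $R$ and nonzero at $x$, so $\M$ is finite near $x$.

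The action $\E\to\End(\M)$ takes projectives to lattices, by Lemma \ref{prerigid}(i). It is an equivalence at $x$, by \eqref{sweedler}. By Lemma \ref{fiber}(iii), $\M$ is a splitting near $x$.

\smallskip
We have shown that the fibers of $\Z$ are $B^2\Gm$-torsors. They are locally simply connected and the target of $\Z$ is $1$-truncated, which gives the last assertion of Theorem \ref{center}. Corollary \ref{sequence} is the homotopy exact sequence of the global sections of $\sPic(\C)\to\sEq(\Z(\C),\Z(\C))\to K(\Gm,3)$. \qed

\section{Invertibility of the components of an extension}\label{components}

Let $G$ be a group scheme over $R$. A locally finite category $\K$ over $G$ assigns a locally finite category $\K_g$ over $T$ to each $g\in G(T)$.

\begin{definition}\label{defext}
A \emph{$G$-graded category} is a locally finite category $\K$ over $G$ with products $\K_g\bt\K_h\to\K_{gh}$, a unit $\be\in\K_e$, and associativity and unit constraints. These must satisfy the usual axioms and be compatible with base change.

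It is a \emph{$G$-extension} of a finite tensor category $\C$ if it is given a monoidal equivalence $\K_e\simeq\C$ and if, locally, the projectives of every $\K_g$ have left and right duals in $\K_{g^{-1}}$. Equivalences of extensions are graded monoidal equivalences compatible with the identifications with $\C$.
\end{definition}

Finite categories have nonzero fibers, so the grading is faithful by definition.

Suppose that $G$ is affine and that $\K$ is finite over $\O(G)$. Then a graded structure is the same as a monoidal structure on the $R$-linear category $\K$ that satisfies condition (a) of Theorem \ref{concrete}. Indeed, $\K_g$ consists of the $T$-module objects of $\K$ on which $\O(G)$ acts through $g$, and their product is $\ot_T$. Conversely, the product on $\K$ is the universal product over $G\times G$, followed by restriction of scalars along the coproduct.

The next result extends \cite[Theorem 6.1]{ENO}.

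\begin{theorem}\label{strong}
Let $\K$ be a $G$-graded category whose trivial component $\C$ is a finite tensor category. Then $\K$ is a $G$-extension if and only if all the functors
\[
M_{g,h}:\K_g\bt_\C\K_h\to\K_{gh}
\]
induced by the product are equivalences. In this case every $\K_g$ is invertible, with inverse $\K_{g^{-1}}$.
\end{theorem}

\begin{proof}
The question is local, so we may assume that the components involved are finite.

Suppose that $\K$ is an extension. Let $P$ be a progenerator of $\K_g$, and let $P^\vee$ be the dual for which $P^\vee\ot-$ is right adjoint to $P\ot-$. The evaluation $P\ot P^\vee\to\be$ is nonzero at every geometric point, and $\be$ is simple there. So it is surjective, by Lemma \ref{fiber}(i). Hence the exact functor $P^\vee\ot-:\K_{gh}\to\K_h$ is conservative.

Put $B=P^\vee\ot P$. By Beck's theorem,
\[
{}_B\K_h\to\K_{gh},\qquad Y\mapsto P\ot_BY,
\]
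is an equivalence. For $h=e$ this gives $\K_g\simeq{}_B\C$. By \eqref{modules} we get $\K_g\bt_\C\K_h\simeq{}_B\K_h$, and under this identification $M_{g,h}$ is the equivalence just displayed.

Conversely, suppose that the $M_{g,h}$ are equivalences. Then $\K_g$ is invertible. So left multiplication identifies $\K_{g^{-1}}$ with the category of right $\C$-module functors $\K_g\to\C$, and it identifies $\C$ with the right module endofunctors of $\K_g$. If $P\in\K_g$ is projective, then $P\ot-:\C\to\K_g$ preserves projectives. By Lemma \ref{prerigid}(iii), its right adjoint is $P^\vee\ot-$ for some $P^\vee\in\K_{g^{-1}}$. The unit and counit of the adjunction give a duality between $P$ and $P^\vee$. The other side is symmetric.
\end{proof}

\section{Classification of extensions}\label{classification}

\subsection{Extensions as maps of classifying stacks}
\begin{theorem}\label{maps}
The $2$-groupoid of $G$-extensions of $\C$ is equivalent to the space of pointed maps $BG\to B\sPic(\C)$.
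\end{theorem}

\begin{proof}
Let $\K$ be an extension. By Theorem \ref{strong}, each $\K_g$ lies in $\sPic(\C)(T)$, and the product gives equivalences $M_{g,h}$. The associativity constraint descends to isomorphisms of bimodule functors
\[
M_{fg,h}(M_{f,g}\bt_\C\Id)\cong M_{f,gh}(\Id\bt_\C M_{g,h}),
\]
which satisfy the pentagon axiom. Together with $\K_e\simeq\C$, these are the data of a monoidal $2$-functor $G(T)\to\sPic(\C)(T)$.

Conversely, given such a $2$-functor, we compose $M_{g,h}$ with the balanced functor $\K_g\bt\K_h\to\K_g\bt_\C\K_h$ to get a product. By Theorem \ref{strong}, the result is an extension.

The universal property of $\bt_\C$ shows that these constructions are mutually inverse, on objects and on morphisms. This is the formal dictionary of \cite[\S8.3]{ENO} and \cite[\S8]{DN2}, and it commutes with base change. So extensions are the morphisms $G\to\sPic(\C)$ of group objects in sheaves. These are the pointed maps of the classifying stacks \cite[\S7.2.2]{HTT}.
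\end{proof}

\subsection{Proof of Theorem \ref{class}}
Put $X=B\sPic(\C)$ and $Y=B\sEq(\Z(\C),\Z(\C))$. The homotopy sheaves of $Y$ are $\pi_1$ and $\pi_2$. By Theorem \ref{center}, the Postnikov tower of $X$ is
\[
X\to Y\to B\pi_1,
\]
with fibers $K(\Gm,3)$ and $K(\pi_2,2)$. The sheaf $\Gm$ consists of scalars, so $\pi_1$ acts trivially on it. By the classification of gerbes \cite[\S7.2.2]{HTT}, $X$ is the fiber of a pointed map $Y\to K(\Gm,4)$.

The pointed maps $BG\to B\pi_1$ form the set of homomorphisms $c:G\to\pi_1$. Pulling $Y$ back along $c$ gives a gerbe on $BG$ with band $\pi_2$, trivialized at the base point. Let $O_3(c)\in\tH^3(BG,\pi_2)$ be its class. Pointed lifts of $c$ to $Y$ exist if and only if $O_3(c)=0$. Their classes $M$ then form a torsor over $\tH^2(BG,\pi_2)$, and each lift has automorphism group $\tH^1(BG,\pi_2)$. These lifts are the actions of $G$ on $\Z(\C)$.

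Finally, consider the fiber sequence of pointed mapping spaces
\[
\mathrm{Map}_*(BG,X)\to\mathrm{Map}_*(BG,Y)\to\mathrm{Map}_*(BG,K(\Gm,4)).
\]
Let $O_4(c,M)\in\tH^4(BG,\Gm)$ be the image of $(c,M)$. Components of the first space lying over $(c,M)$ exist if and only if this class vanishes. They then form a torsor over the cokernel of the map on fundamental groups, which is a homomorphism $\tH^1(BG,\pi_2)\to\tH^3(BG,\Gm)$. Theorem \ref{maps} completes the proof. \qed

\section{Proof of Theorem \ref{concrete}}\label{proofconcrete}

In this section $k$ is algebraically closed, $G$ is affine of finite type over $k$, and $\O=\O(G)$.

\subsection{Conditions (a)--(c) imply flatness}
Let $\K=\Mod H$ satisfy (a)--(c). For $y\in G(k)$ with maximal ideal $\m$, let $\K_y=\Mod H/\m H$. This category is nonzero, since $H$ is a finitely generated faithful $\O$-module.

Evaluation maps are $\O$-linear, so the duals of a finite-dimensional object of $\K_y$ lie in $\K_{y^{-1}}$. Thus $\C=\K_e$ is a finite tensor category, and the $\K_y$ form an extension of $\C$ by the constant group scheme $G(k)$. By Theorem \ref{strong}, $\End_\C(\K_y)\simeq\C^\rev$. In particular, \emph{the identity functor is a simple object of $\End_\C(\K_y)$, and its endomorphisms are scalars.}

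\begin{proposition}\label{flat}
The $\O$-module $H$ is projective.
\end{proposition}

\begin{proof}
Fix $y$ and $\m$. For a projective $H/\m^{n+1}H$-module $P$, the object $\m^nP$ depends functorially only on $P/\m P$. Indeed, morphisms between projectives lift, and a morphism that vanishes modulo $\m$ kills $\m^nP$. This defines an endofunctor $\Phi_n$ of $\K_y$, given by the bimodule $\m^nH/\m^{n+1}H$.

For finite-dimensional $X\in\C$, the functor $X\ot-$ is $\O$-linear and exact, and it preserves projective $H/\m^{n+1}H$-modules. So $\Phi_n$ is a $\C$-module functor, and multiplication is an epimorphism
\begin{equation}\label{gr}
(\m^n/\m^{n+1})\ot_k\Id\to\Phi_n
\end{equation}
in $\End_\C(\K_y)$. Simplicity of $\Id$ has two consequences. The kernel of \eqref{gr} is $V\ot_k\Id$ for a subspace $V\subset\m^n/\m^{n+1}$. Also, every morphism of module functors $\Id\to\Phi_n$ is multiplication by an element of $\m^n$.

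Suppose that $V\ne0$ for some $n$. Then there is $t\in\m^n\setminus\m^{n+1}$ with $tH\subset\m^{n+1}H$. Multiplication by $t$ defines a morphism of module functors $\Id\to\Phi_{n+1}$. Hence there is $t_1\in\m^{n+1}$ with $(t-t_1)H\subset\m^{n+2}H$. Continuing in this way, we obtain a nonzero element $t-t_1-t_2-\cdots$ of the completion $\widehat\O_\m$ that annihilates $H\ot_\O\widehat\O_\m$. This is impossible, because $\O\to H$ is injective and completion is flat.

So all the maps \eqref{gr} are isomorphisms. By the local criterion of flatness, $H$ is flat at $\m$.
\end{proof}

Let $F$ be the tensor square of the regular module. For maximal ideals $\m$ and $\m'$, the reduction of $F$ modulo $\m^n$ and $\m'^n$ is the product of $H/\m^nH$ and $H/\m'^nH$ in $\K$. The product is exact on finite-dimensional modules. So by Proposition \ref{flat}, the dimension of this reduction is $\dim(\O/\m^n)\dim(\O/\m'^n)$ times its dimension for $n=1$. It is therefore free over $\O/\m^n\ot\O/\m'^n$. By (c), $F$ is projective over $\O\ot\O$.

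By base change, all products of projectives in the $G$-graded category $\K$ are lattices. Apply Lemma \ref{duals} over the ring $\O$, with $\Gamma=G(\O)$. It shows that $H\in\K_\id$ has duals. By base change all projectives have duals, so $\K$ is a $G$-extension.

\subsection{Extensions have a progenerator}\label{gluing}
Conversely, let $\K$ be a $G$-extension of $\C$.

First, \emph{every finite-dimensional $X\in\K_y$, for $y\in G(k)$, has duals.} By Lemma \ref{morita}(i), $\K_y\simeq{}_B\C$, so $X\ot-:\C\to\K_y$ is exact and has a left adjoint. As in the proof of Theorem \ref{strong}, this gives one dual of $X$, and $-\ot X$ gives the other. The duals are finite-dimensional because $\be$ is compact. It follows that products of nonzero objects of the $\K_y$ are nonzero, and that $P\ot X$ is projective whenever $P\in\C$ is.

We will use two theorems of Bass \cite[Theorems 8.2 and 9.3]{Ba}. Let $\Lambda$ be a module-finite algebra over a noetherian ring of dimension at most $d$. Call a projective $\Lambda$-module \emph{large} if its localization at each maximal ideal has a free summand of rank $d+1$. Then a large module has $\Lambda$ as a summand, and it is isomorphic to every projective module with the same class in $K_0(\Lambda)$.

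\begin{proposition}\label{global}
The category $\K$ is finite over $\O$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We reduce to smooth $G$. Consider a square-zero thickening of affine schemes with ideal $I$, and a progenerator $P$ on the closed subscheme. The lifts of $P$ form a gerbe banded by the quasi-coherent sheaf $\Hom(P,I\ot P)$. This gerbe is trivial, so $P$ lifts. Hence we may replace $G$ by the smooth group $G_{\rm red}$. Put $d=\dim G$.

\smallskip
\noindent{\bf Step 2.} The category $\K$ is finite Zariski locally. Indeed, take a cover of $G$ on which it is finite. A closed point of the generic fiber of this cover spreads out to a finite flat cover of a nonempty affine open $U\subset G$. By \S\ref{locfin}, $\K$ is finite over $U$. By Theorem \ref{strong} and Lemma \ref{morita}(iii), it is then finite over every translate $yU$.

We work on one connected component of $G$ at a time. It suffices to show that the functions $f$ for which $\K$ is finite over $\{f\neq0\}$ form an ideal. After inverting a sum of two such functions, this reduces to the following claim: if $\K$ is finite over nonempty affine opens $U$ and $V$, then it is finite over $U\cup V$.

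\smallskip
\noindent{\bf Step 3.} Let $P_U$ be a progenerator over $U$, and write $\K|_V=\Mod\Lambda$. Extend $P_U|_{U\cap V}$ to a finitely generated $\Lambda$-module. Since $V$ is regular, this module has a finite resolution $F_\bullet$ by lattices. For a projective $P\in\C$, the objects $P\ot F_j$ are projective, by Lemma \ref{fiber}(ii). The class
\[
\xi=\sum_j(-1)^j[P\ot F_j]\in K_0(\Lambda)
\]
restricts to $[P\ot P_U]$ on $U\cap V$. We claim that $P$ can be chosen so that, for every $y\in V(k)$, all coordinates of $\xi_y$ in the basis of indecomposable projectives are positive.

Let $P_1,\dots,P_s$ be the indecomposable projectives of $\C$, and let $P_0$ be their sum. Left multiplication by $P_0$ has a positive matrix on $K_0(\C)$ and on each $K_0(\K_y)$. Indeed, for $Q$ a nonzero projective and $L$ simple,
\[
\Hom(P_0\ot Q,L)=\Hom(P_0,L\ot Q^*)\ne0 .
\]
Let $\sum r_i[P_i]$ be a Perron--Frobenius eigenvector on $K_0(\C)$, with $r_i>0$. Let $\rho_y$ be the one on $K_0(\K_y)$, normalized to have total dimension $1$ as a virtual $\Lambda_y$-module.

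For finite-dimensional $X\in\K_y$, the vector $\sum r_i[P_i\ot X]$ is nonnegative, and it is zero or an eigenvector of $P_0$. So it equals $\delta(X)\rho_y$, where
\[
\delta(X)=\sum_ir_i\dim(P_i\ot X).
\]
The numbers $\delta_j=\delta((F_j)_y)$ do not depend on $y$, because $V$ is connected. Taking $y\in U\cap V$, we see that $\sum(-1)^j\delta_j>0$.

Choose $\varepsilon\in(0,1)$ with $\varepsilon\sum\delta_j<\sum(-1)^j\delta_j$. Choose positive integers $N,n_i$ with $|n_i-Nr_i|\le\varepsilon Nr_i$, and put $P=\bigoplus P_i^{n_i}$. Then, coordinate by coordinate,
\[
\xi_y\ge N\Big(\sum(-1)^j\delta_j-\varepsilon\sum\delta_j\Big)\rho_y>0 .
\]
This proves the claim.

\smallskip
\noindent{\bf Step 4.} Write $\xi=[Q]-[\Lambda^m]$, and put $l=(d+1)\,\mathrm{rank}\,\Lambda$. The coordinates of $\xi_y$ are at least $1$, and those of $[\Lambda_y]$ are at most $\mathrm{rank}\,\Lambda$. So each closed fiber of $Q^l$, and hence each localization, has a free summand of rank $ml+d+1$.

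Applying the first theorem of Bass $ml$ times gives $Q^l\cong\Lambda^{ml}\oplus P_V$, where $P_V$ is large and has class $l\xi$. In particular, $P_V$ is a progenerator. By the second theorem, $P_V\cong(P\ot P_U)^l$ over $U\cap V$. Gluing these two objects gives a progenerator over $U\cup V$.
\end{proof}

\subsection{Extensions satisfy (a)--(c)}
We now have $\K=\Mod H$, where $H$ is projective and faithful over $\O$. Condition (a) holds by Section \ref{components}. Condition (c) holds because products of projectives are projective. It follows that finite-dimensional modules are closed under $\ot$. The unit is simple, so it remains to construct duals.

Let $T$ be a finite-dimensional quotient of $\O$, and let $g\in G(T)$ be the corresponding point. A projective $P\in\K_g$ has a $T$-linear dual $P^\vee$. The right adjoint of $P\ot-$ on $\K$ is then the module functor $(P^\vee\ot_TT^*)\ot-$. The same holds on the other side, so $P$ has duals in $\K$.

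For a finite-dimensional module $Y$, consider the higher left derived functors of $-\ot Y$ on the finite-dimensional objects of $\K_g$. They vanish if $Y$ is simple, since then $Y$ lies in some $\K_y$ and has duals. Each $P\ot-$ is exact, so they vanish for all $Y$ by induction on the length.

Every finite-dimensional module lies in some $\K_g$. So the product is exact on finite-dimensional modules in the first variable, and by symmetry in the second. Each such module is the cokernel of a map between objects with duals. By exactness, the kernels of the dual maps are its duals. This proves (b) and completes the proof of Theorem \ref{concrete}. \qed

\section{Examples of extensions}\label{examples}

\subsection{Hopf algebras}
Let $H$ be a Hopf algebra with bijective antipode over an algebraically closed field. Suppose that it is finite over a finitely generated central Hopf subalgebra $\O(G)$, and let $\bar H$ be its quotient by the augmentation ideal of $\O(G)$. Conditions (a)--(c) hold, so $\Mod H$ is a $G$-extension of $\Mod\bar H$. It gives an action of $G$ on $\Z(\Mod\bar H)$ with $O_4=0$, and it is determined by this action and the datum $\alpha$.

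For a De Concini--Kac quantum group over $\CC$, the group $G$ is the dual Poisson--Lie group \cite{DKP}. It is connected, so the action alone determines the monoidal category.

For a restricted Lie algebra $\mathfrak g$ and $H=U(\mathfrak g)$, the group $G$ is the Frobenius twist of $\mathfrak g^*$. Restricting to its Frobenius kernels gives finite tensor categories graded by infinitesimal group schemes.

\subsection{Complex algebraic groups}
We prove Corollary \ref{complex}. The sheaf $\pi_2$ is a closed subgroup scheme of the group of units of the finite-dimensional algebra $\End(\Id_{\Z(\C)})$. It is reduced because the characteristic is zero. By Corollary \ref{sequence}, its group of points is $\Inv(\Z(\C))$, which is finite. Artin's comparison theorem, applied to the simplicial scheme $G^\bullet$, now gives the first formula.

Next we show that $H^n(BG,\Gm)$ is torsion for $n\ge2$. By transfer we may assume that $G$ is connected. We use the spectral sequence with $E_1^{p,q}=H^q(G^p,\Gm)$.
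\begin{itemize}
\item For $q\geq2$ these groups are torsion, because $G^p$ is smooth \cite{Gr}.
\item For $q=1$ they are finite \cite{FI}.
\item For $q=0$, Rosenlicht's theorem gives $\O(G^p)^\times=\CC^\times\times\Hom(G,\Gm)^p$. This row has cohomology only in degrees $0$ and $1$.
\end{itemize}
The Kummer sequence therefore gives $H^n(BG,\Gm)=H^n(BG,\QZ)$ for $n\ge3$, and comparison gives the second formula.

If $G$ is connected, then $BG^{\rm top}$ is simply connected and its third homotopy group vanishes. By the Hurewicz theorem $H_3(BG^{\rm top},\mathbb Z)=0$, so there is no choice of $\alpha$. If $G$ is unipotent, then $BG^{\rm top}$ is contractible. \qed

\smallskip
If $G$ is simple and simply connected, then $BG^{\rm top}$ is $3$-connected with $H_4=\mathbb Z$. So every $c$ lifts uniquely to an action, and the only obstruction to an extension is an element of $\QZ$.

\subsection{An obstruction not seen by abstract groups}\label{gm}
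Let $\C$ be a fusion category over $\CC$, and let $G=\Gm$. Actions with trivial $c$ correspond to elements
\[
z\in H^2(\CC P^\infty,\pi_2)=\Inv(\Z(\C)).
\]

\begin{proposition}
The action given by $z$ comes from a $\Gm$-extension if and only if the self-braiding of $z$ is trivial.
\end{proposition}

\begin{proof}
The class $O_4$ is pulled back from the $k$-invariant $\kappa\in H^4(K(\pi_2,2),\Gm)$ of the universal cover of $B\sPic(\C)$. The sheaf $K(\pi_2,2)$ is constant, and the corresponding space has finite homology groups in positive degrees. So $\kappa$ is a singular cohomology class with coefficients in $\QZ\subset\CC^\times$. It is the $k$-invariant of the space $\widetilde X$ of $\CC$-points of the universal cover.

The pullback of $\kappa$ to $\CC P^\infty$ is determined by its value on $\CC P^2$. This value is the obstruction to extending $z:S^2\to\widetilde X$ over the $4$-cell, which is the composite of $z$ with the Hopf map. By \cite[Proposition 7.6]{ENO}, this composite is the self-braiding of $z$.
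\end{proof}

This criterion parallels the relation between the spin of a flux and the Hall conductance that is known in physics.

For example, let $\C$ be the category of $\mathbb Z/2$-graded vector spaces, and let $z$ be the invertible object of its center with self-braiding $-1$. Then $O_4$ has order two, so there is no $\Gm$-extension inducing this action. On the other hand, the abstract group $\CC^\times$ is the sum of $\QZ$ and a rational vector space, so its fourth integral homology group is a rational vector space. Hence its fourth cohomology with coefficients in $\CC^\times$ has no torsion, and the restriction of $O_4$ to it vanishes. Thus the action is realized by a category graded by the abstract group $\CC^\times$, but by no category graded by the algebraic group $\Gm$.

\end{document}
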